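\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\mathcal{M}_{\mathrm{bd}}}
\newcommand{\Hom}{\operatorname{Hom}_+}
\numberwithin{equation}{section}

\title{A classification of cones of transverse measures\\ to infinite type laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which topological cones occur as the cone of transverse measures to a geodesic lamination on an infinite type hyperbolic surface. They are exactly the inverse limits of sequences of finite-dimensional simplicial cones, and each of them occurs on every such surface. The metric is arbitrary and the cone need not have a compact base. We show by example that this class is strictly smaller than the class of closed lattice sub-cones of $\R_+^\N$. We also prove that every metrizable Choquet simplex embeds projectively in the Thurston boundary of the Teichm\"uller space of every infinite type hyperbolic surface, which answers a question of Bestvina and Rasmussen.
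\end{abstract}

\section{Introduction}

On a closed hyperbolic surface, the transverse measures to a geodesic lamination form a finite-dimensional simplicial cone. On surfaces of infinite type many more cones appear. Measured laminations in this setting have been studied by \v{S}ari\'c \cite{saric} and Bonahon--\v{S}ari\'c \cite{bonahon_saric}, and the cone attached to a single lamination was investigated by Bestvina--Rasmussen \cite{BR}. The purpose of this paper is to find all the cones that occur.

Throughout, a hyperbolic surface $X=\HH/\Gamma$ is connected, oriented, complete, and without boundary. It has \emph{infinite type} if $\Gamma$ is not finitely generated, and is \emph{of the first kind} if the limit set of $\Gamma$ is the whole circle. For a geodesic lamination $\Lambda$ on $X$ we write $\M(\Lambda)$ for the cone of transverse measures, with the weak${}^*$ topology. Call a topological cone \emph{pro-simplicial} if it is linearly homeomorphic to the limit of an inverse system
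\[\R_+^{I_1}\xleftarrow{f_1}\R_+^{I_2}\xleftarrow{f_2}\R_+^{I_3}\xleftarrow{f_3}\ldots\]
with the $I_n$ finite and the $f_n$ linear.

For infinite type surfaces of the first kind, Bestvina and Rasmussen prove that $\M(\Lambda)$ is always pro-simplicial. In the other direction, they realize the cones whose base is a compact metrizable Choquet simplex, as well as the zero cone and some examples without a base. Our main theorem realizes all the remaining cones and removes the hypothesis on the metric.

\begin{thma}\label{main:class}
Let $X$ be any infinite type hyperbolic surface and let $C$ be a topological cone. The following are equivalent, up to linear homeomorphism:
\begin{enumerate}
\item[(1)] $C=\M(\Lambda)$ for a non-empty geodesic lamination $\Lambda$ on $X$;
\item[(2)] $C$ is the cone of invariant Radon measures for a group of homeomorphisms of a second countable locally compact Hausdorff space;
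\item[(3)] $C$ is the cone of positive homomorphisms from a countable dimension group to $\R$;
\item[(4)] $C$ is pro-simplicial.
\end{enumerate}
\end{thma}

\noindent Thus the answer depends on neither the topology nor the geometry of $X$. For instance, the cone of all Radon measures on $\R$ and the cone of all geodesic currents on $X$ are both of the form $\M(\Lambda)$. The substance of the theorem is the implication (4)$\Rightarrow$(1).

One might expect a simpler answer. The cone $\M(\Lambda)$ is a lattice in its own order, and it is a closed sub-cone of $\R_+^\N$ cut out by countably many linear equations, as first shown in \cite{BR}. Among cones with a compact base these properties characterize the pro-simplicial ones, by a theorem of Lazar--Lindenstrauss \cite{LL}. Without a base they do not.

\begin{thma}\label{main:lattice}
There is a closed sub-cone of $\R_+^\N$, cut out by countably many linear equations, which is a lattice in its own order but is not pro-simplicial. It is not the cone of transverse measures to any geodesic lamination on any hyperbolic surface.
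\end{thma}

\noindent Lattice cones without a base were studied at length by Choquet's school (see e.g.\ \cite{goullet}), but we know of no earlier example of this kind. For the related compact cones of $[0,\infty]$-valued traces, Moodie--Robert \cite{moodie_robert} characterize the inverse limits of the cones $[0,\infty]^n$.

We turn next to Teichm\"uller theory. The Thurston boundary of the quasi-conformal Teichm\"uller space of $X$ is the space of projective \emph{bounded} measured laminations with the \emph{uniform} weak${}^*$ topology \cite{bonahon_saric}. Question 1.1 of \cite{BR} asks whether some Choquet simplex fails to embed projectively in such a boundary. The boundary is metrizable, so only metrizable simplices are at issue, and for these the answer is no.

\begin{thma}\label{main:thurston}
Let $X$ be any infinite type hyperbolic surface and let $\Delta$ be a compact metrizable Choquet simplex. There is a minimal geodesic lamination $\Lambda$ on $X$ such that every transverse measure to $\Lambda$ is bounded, the weak${}^*$ and uniform weak${}^*$ topologies on $\M(\Lambda)$ coincide, and $\M(\Lambda)$ has a base affinely homeomorphic to $\Delta$. In particular $\Delta$ embeds projectively in the Thurston boundary of the Teichm\"uller space of $X$.
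\end{thma}

Bestvina and Rasmussen also ask whether the cone $\Mb(\Lambda)$ of bounded transverse measures, with the uniform weak${}^*$ topology, has an inverse limit description similar to that of $\M(\Lambda)$. Finite-dimensional simplicial cones suffice for this only in the presence of a base.

\begin{thma}\label{main:bounded}
A non-zero cone $\Mb(\Lambda)$ is pro-simplicial if and only if it has a base. On every infinite type hyperbolic surface, the non-zero pro-simplicial cones of the form $\Mb(\Lambda)$ are exactly the cones over compact metrizable Choquet simplices, and there are laminations for which $\Mb(\Lambda)$ is not pro-simplicial.
\end{thma}

Our laminations are built by Dehn twisting along an infinite chain of multicurves. The intersection matrices of consecutive multicurves become the transition maps of the inverse system, while the twisting exponents remain free and are used to obtain boundedness. Twisting in opposite directions along two families of curves goes back to Thurston and Penner \cite{penner}, and iterated twists produce non-uniquely ergodic laminations of finite type in \cite{gabai,LLR,BCH}. We code the leaves by paths in a Bratteli diagram, as is done for flat surfaces in \cite{lindsey_trevino}. From \cite{BR} we take the strategy of perturbing an inverse system, in the manner of Brown \cite{brown}, until it can be drawn on a planar surface. The difficulty without a base is that zero entries of the matrices cannot all be perturbed away, and we must find a pattern of zeros which is both unobstructed in the plane and general enough.

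We note two limitations. When $X$ is not of the first kind, our inverse system for a given $\M(\Lambda)$ is not read off from an exhaustion of $X$, so it is less explicit than the one in \cite{BR}. Also, we do not classify the cones $\Mb(\Lambda)$ which fail to be pro-simplicial.

\paragraph{Structure of the paper.}
In Section \ref{sec:limit} we show that $\M(\Lambda)$ is pro-simplicial on every hyperbolic surface. In Section \ref{sec:modify} we put inverse systems in a normal form. In Section \ref{sec:chains} we construct a lamination from a chain of multicurves and compute its cone of measures. We construct chains and prove Theorem \ref{main:class} in Section \ref{sec:realize}. Theorems \ref{main:thurston} and \ref{main:bounded} are proved in Section \ref{sec:bounded}, and Theorem \ref{main:lattice} in Section \ref{sec:example}.

\section{$\M(\Lambda)$ as an inverse limit on an arbitrary surface}\label{sec:limit}

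We begin with some definitions. A \emph{cone} is a convex cone in a Hausdorff locally convex space, with the subspace topology. A map of cones is \emph{linear} if it respects sums and non-negative multiples, and an \emph{isomorphism} is a linear homeomorphism. A cone $C$ is ordered by declaring $x\le y$ when $y-x\in C$. A \emph{base} is a compact convex subset of $C\setminus\{0\}$ meeting each ray once. A base is a \emph{Choquet simplex} exactly when $C$ is a lattice \cite[Section 10]{phelps}.

Let $\mathcal G$ be the space of unoriented geodesics of $\HH$. We identify a geodesic lamination $\Lambda$ on $X=\HH/\Gamma$ with its lift, a closed $\Gamma$-invariant set $\widetilde\Lambda\subset\mathcal G$ of pairwise disjoint geodesics. It is \emph{minimal} if every $\Gamma$-orbit is dense in $\widetilde\Lambda$. A \emph{transverse measure} is a $\Gamma$-invariant Radon measure on $\widetilde\Lambda$, and the weak${}^*$ topology is defined by compactly supported continuous functions. For $X$ of the first kind this is the usual reformulation of the definition by transverse arcs in \cite{BR}. With these conventions, (1)$\Rightarrow$(2) in Theorem \ref{main:class} is immediate.

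An ordered abelian group has \emph{interpolation} if whenever $a_1,a_2\le b_1,b_2$ there is $c$ with $a_1,a_2\le c\le b_1,b_2$. A \emph{dimension group} is a directed, unperforated ordered abelian group $Q$ with interpolation. We write $\Hom(Q,\R)$ for the cone of positive homomorphisms, with the topology of pointwise convergence. We use the following classical results.

\begin{thm}\label{thm:classical}
\begin{enumerate}
\item[(1)] \textup{(\cite[Chapters 7 and 11]{goodearl})} The continuous affine functions on a Choquet simplex, ordered pointwise, have interpolation. Every positive linear functional on this space is a non-negative multiple of a point evaluation.
\item[(2)] \textup{(\cite[Theorem 2.2]{EHS})} Every countable dimension group is the direct limit of a sequence of groups $\Z^r$, ordered coordinatewise, and positive homomorphisms.
\item[(3)] \textup{(\cite[Corollary to Theorem 5.2]{LL})} Every compact metrizable Choquet simplex is affinely homeomorphic to the inverse limit of a sequence of finite-dimensional simplices and affine maps.
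\end{enumerate}
\end{thm}

Since $\Hom(\cdot,\R)$ takes direct limits to inverse limits, Theorem \ref{thm:classical}(2) gives (3)$\Rightarrow$(4) in Theorem \ref{main:class}. The next proposition is (2)$\Rightarrow$(3). Its ingredients are standard and it may be known to specialists.

\begin{prop}\label{prop:forward}
Let $\Gamma$ act by homeomorphisms on a second countable locally compact Hausdorff space $Y$. The cone of invariant Radon measures is isomorphic to $\Hom(Q,\R)$ for a countable dimension group $Q$.
\end{prop}

\begin{proof}
Choose continuous $\phi_n:Y\to[0,1]$ with compact supports $K_n$, such that $\phi_{n+1}=1$ on $K_n$ and the interiors of the $K_n$ cover $Y$. Let $C_n$ be the cone of finite measures $\nu$ on $K_n$ satisfying
\begin{equation}\label{eq:cutoff}
g_*\big((\phi_n\circ g)\,\nu\big)=(\phi_n\circ g^{-1})\,\nu\qquad\text{for all }g\in\Gamma.
\end{equation}
If $\mu$ is invariant then $\phi_n\mu\in C_n$. Multiplying the equation for $C_{n+1}$ by $\phi_n\cdot(\phi_n\circ g^{-1})$ shows that $\nu\mapsto\phi_n\nu$ is a continuous linear map $C_{n+1}\to C_n$. A point $(\nu_n)$ of the inverse limit has the form $(\phi_n\mu)$ for a unique Radon measure $\mu$, namely the one agreeing with $\nu_{n+1}$ on $K_n$. Letting $n\to\infty$ in \eqref{eq:cutoff} shows that $\mu$ is invariant. Hence $\mu\mapsto(\phi_n\mu)_n$ is a linear bijection from the invariant measures to $\varprojlim C_n$, and it is a homeomorphism by the definition of the weak${}^*$ topology.

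Both sides of \eqref{eq:cutoff} are weak${}^*$ continuous lattice homomorphisms of the signed measure $\nu$. So $C_n$ is a closed lattice cone, and unless it is zero its probability measures form a compact metrizable Choquet simplex. Let $V_n$ be the space of continuous linear functionals on $C_n$, ordered pointwise and normed by the supremum over this simplex. It is separable and has interpolation. We may therefore choose inductively countable dense rational subspaces $Q_n\subset V_n$ which contain the total mass functional, contain the pull-back of $Q_{n-1}$, and have interpolation. (For the last property, repeatedly adjoin an interpolant for each quadruple.)

Each $Q_n$ is a dimension group. A positive homomorphism $Q_n\to\R$ has norm equal to its value on the total mass functional, so it extends to a positive functional on $V_n$. By Theorem \ref{thm:classical}(1), the evaluation map $C_n\to\Hom(Q_n,\R)$ is a continuous linear bijection. It is proper, so it is an isomorphism. The direct limit $Q$ of the $Q_n$ is a countable dimension group, and $\Hom(Q,\R)=\varprojlim C_n$.
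\end{proof}

\section{Modifying inverse systems}\label{sec:modify}

In this section we replace an inverse system by one that can be realized by curves in the plane. We regard $f_n$ as a non-negative $I_n\times I_{n+1}$ matrix, take the sets $I_n$ to be disjoint, and put $f_{mn}=f_m\cdots f_{n-1}$, with $f_{nn}$ the identity. Points of the limit are written $x=(x^n)$, and $\|\cdot\|$ is the $\ell^1$ norm. Multiplying the matrices by positive scalars does not change the limit up to isomorphism.

Call a non-negative matrix \emph{nested} if none of its rows is zero and the supports of its rows are totally ordered by inclusion.

\begin{prop}\label{prop:normal}
Every pro-simplicial cone is isomorphic to the limit of a system of nested matrices with entries in $4\Z$. For every compact metrizable Choquet simplex $\Delta$ there is such a system, with all entries positive, whose limit has a base affinely homeomorphic to $\Delta$.
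\end{prop}

Fix a system $(f_n)$ with all $I_n$ non-empty. The \emph{level} $\lambda(j)$ of $j\in I_n$ is the least $m\le n$ with $f_{mn}e_j\ne0$. Observe that
\begin{equation}\label{eq:level}
f_n(i,j)>0\quad\Longrightarrow\quad\lambda(j)\le\lambda(i).
\end{equation}
Let $J_n$ be the $I_n\times I_{n+1}$ matrix whose $(i,j)$ entry is $1$ if $\lambda(j)\le\lambda(i)$ and $0$ otherwise. These are the entries that we may perturb.

\begin{lem}\label{lem:perturb}
There are $\epsilon_n>0$ such that any system $(g_n)$ with $f_n\le g_n\le f_n+\epsilon_nJ_n$ entrywise has limit isomorphic to that of $(f_n)$.
\end{lem}

\begin{proof}
For $v\in\R^{I_n}$ put $|v|_m=\sum_{\lambda(j)\le m}|v_j|$. On $\R^{I_m}$ this is $\|v\|$. Let $1/c_n$ be the smallest non-zero number among the $\|f_{mn}e_j\|$ with $m\le n$ and $j\in I_n$. Then $c_n\geq1$, and $|v|_m\le c_n\|f_{mn}v\|$ for $v\in\R_+^{I_n}$ and $m\le n$. Let $M_n\ge1$ bound the column sums of $f_n+J_n$. By \eqref{eq:level}, a matrix $h$ with $0\le h\le f_n+J_n$ satisfies $|hv|_m\le M_n|v|_m$ for every $m$. Set
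\[\epsilon_n=2^{-n}/(M_1\cdots M_n\,c_{n+1}).\]
If $x$ lies in the limit of either system and $m\le n$, then $x^m\ge f_{m,n+1}x^{n+1}$, and so $|x^{n+1}|_m\le c_{n+1}\|x^m\|$. Hence for any product $h=h_m\cdots h_{n-1}$ with $h_k\in\{f_k,g_k\}$,
\begin{equation}\label{eq:error}
\|h(g_n-f_n)x^{n+1}\|\le2^{-n}\|x^m\|.
\end{equation}
For $x$ in the limit of $(f_n)$ and $y$ in the limit of $(g_n)$, define
\[F(x)^m=\lim_{n\to\infty}g_{mn}x^n,\qquad F'(y)^m=\lim_{n\to\infty}f_{mn}y^n.\]
Consecutive terms differ by $g_{mn}(g_n-f_n)x^{n+1}$ and $-f_{mn}(g_n-f_n)y^{n+1}$ respectively. By \eqref{eq:error} the limits exist locally uniformly, so $F$ and $F'$ are continuous linear maps between the two inverse limits. For $k\le m$, \eqref{eq:error} also gives
\[\|f_{km}F(x)^m-x^k\|\le\sum_{n\ge m}\|f_{km}g_{mn}(g_n-f_n)x^{n+1}\|\le2^{1-m}\|x^k\|.\]
Letting $m\to\infty$ shows that $F'F$ is the identity. The same estimate with $f$ and $g$ exchanged shows that $FF'$ is the identity.
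\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
We first arrange that every $I_n$ contains an index of level $1$. Consider the following variant of the system in \cite[Section 8.1]{BR}:
\[x^n_i=x^{n+1}_1+\cdots+x^{n+1}_i\qquad(1\le i\le n).\]
Its first index always has level $1$, and its limit is zero. Indeed, if $x^n_k=0$ for all $k<i$ and all $n$, then $x^n_i$ is a constant $x_i$, and $x^n_{i+1}=x^{n+1}_{i+1}+x_i$ for all $n>i$ forces $x_i=0$. Taking the product of a given system with this one therefore leaves the limit unchanged.

Now each $J_n$ is nested. Choose rational matrices $g_n$ with $f_n+\frac12\epsilon_nJ_n\le g_n\le f_n+\epsilon_nJ_n$. By \eqref{eq:level}, $g_n$ has the same support as $J_n$. Apply Lemma \ref{lem:perturb} and clear denominators to obtain the first statement.

For the second, Theorem \ref{thm:classical}(3) provides matrices $f_n$ with column sums $1$ whose limit has base $\Delta$. All indices have level $1$, so no product is needed and all entries of $g_n$ are positive.
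\end{proof}

\section{Laminations from chains of multicurves}\label{sec:chains}

In this section $X=\HH/\Gamma$ is any hyperbolic surface.

\begin{defn}\label{def:chain}
A \emph{chain} is a locally finite family of distinct simple closed geodesics $\gamma_i^n$ on $X$, indexed by $n\ge1$ and $i$ in a finite non-empty set $I_n$, with the following properties. Write $\gamma^n=\bigcup_i\gamma^n_i$ and $G=\bigcup_n\gamma^n$.
\begin{enumerate}
\item[(1)] Distinct curves $\gamma^m_i$ and $\gamma^n_j$ are disjoint unless $|m-n|=1$.
\item[(2)] The matrix $B_n$ with entries $B_n(i,j)=|\gamma^n_i\cap\gamma^{n+1}_j|$ has no zero row.
\item[(3)] The pre-image $\widetilde G$ of $G$ in $\HH$ contains no embedded circle.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:chain}
Given a chain and positive integers $t_n$, there is a non-empty geodesic lamination $\Lambda$ on $X$ and an isomorphism $\mu\mapsto x$ from $\M(\Lambda)$ to the limit of the system $(t_nB_n)$. If all entries of all the $B_n$ are positive then $\Lambda$ is minimal. Moreover, there are constants $\kappa_n$, depending on the chain but not on $(t_n)$, such that for every $z\in\HH$,
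\begin{equation}\label{eq:mass}
\mu\{\ell\in\widetilde\Lambda:d(z,\ell)\le1\}\le\sum_n\kappa_n\|x^n\|,
\end{equation}
where the sum is over those $n$ for which $z$ projects to a point within distance $2$ of $\gamma^n$.
\end{thm}

The leaves of $\Lambda$ will be straightenings of certain paths in $\widetilde G$. We first study the straightening, then choose the paths, and then compute the measures.

\subsection{Staircases}

We view $G$ and $\widetilde G$ as four-valent graphs, so that $\widetilde G$ is a forest. A \emph{line} is a lift of some $\gamma^n_i$, and it is \emph{odd} or \emph{even} according to the parity of $n$. The lines form a locally finite family and distinct lines of the same parity are disjoint. Since $\Gamma$ is discrete, distinct lines have no common endpoint.

A \emph{staircase} is a bi-infinite edge path in $\widetilde G$, without backtracking, which changes lines infinitely often in both directions and obeys the following \emph{turning rule}: it turns left when passing from an even line to an odd one, and right when passing from an odd line to an even one. The rule is unchanged by reversing the path, and we regard staircases as unoriented.

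\begin{lem}\label{lem:stair}
A staircase $p$ converges to two distinct points of $\partial\HH$. The geodesic $\hat p$ joining them has the following properties.
\begin{enumerate}
\item[(1)] If a line meets $p$ then it crosses $\hat p$. If it misses $p$ then $p$ and $\hat p$ lie on the same side of it.
\item[(2)] If lines $L$ and $M$ cross, then $p$ contains the vertex $L\cap M$ if and only if it meets both. In particular $\hat p$ determines $p$.
\item[(3)] Every point of $\hat p$ is within distance $1$ of a line containing an edge of $p$.
\item[(4)] If staircases $p_k$ eventually contain each finite sub-path of $p$, then $\hat p_k\to\hat p$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\widetilde G$ is a forest, $p$ is embedded and its intersection with a line is empty, a point, or a compact segment. In the case of a point, $p$ goes straight across the line. In the case of a segment, the turning rule says that $p$ arrives and departs on opposite sides. So $p$ crosses each line that it meets, exactly once.

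Orient $p$, and let $L_k$, $k\in\Z$, be the successive lines containing edges of $p$. Let $H_k$ be the closed half-plane bounded by $L_k$ which contains a forward tail of $p$. The lines $L_k$ and $L_{k+2}$ are disjoint and are crossed in this order, so $H_{k+2}\subset H_k$. By local finiteness, the half-planes $H_k$ shrink to a point $\xi_+\in\partial\HH$ as $k\to\infty$, and $p$ converges to $\xi_+$. The backward endpoint $\xi_-$ is obtained in the same way. No line $L$ ends at $\xi_+$, since it would then cross or be asymptotic to $L_k$ for all large $k$ of its own parity. The same holds for $\xi_-$. It follows that a line separates $\xi_-$ from $\xi_+$ if it meets $p$, and otherwise has both points strictly on the side containing $p$. This shows that $\xi_-\neq\xi_+$ and proves (1).

Part (2) holds because three pairwise intersecting subtrees of a tree have a common point. For (3), the points $z_k=\hat p\cap L_k$ converge to $\xi_\pm$ as $k\to\pm\infty$, so the segments $[z_k,z_{k+1}]$ cover $\hat p$. Each is a side of a triangle whose other sides lie in $L_k$ and $L_{k+1}$, and hyperbolic triangles are $1$-thin. For (4), a staircase containing a long enough sub-path of $p$ has one endpoint in the closure of a given $H_k$, and similarly in the backward direction.
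\end{proof}

\begin{lem}\label{lem:edges}
There are constants $\kappa_n$ and finite sets $E(z)$ of edges of $\widetilde G$, for $z\in\HH$, such that every staircase $p$ with $d(z,\hat p)\le1$ contains an edge of $E(z)$. At most $\kappa_n$ edges of $E(z)$ lie over $\gamma^n$, and none do unless $z$ projects within distance $2$ of $\gamma^n$.
\end{lem}

\begin{proof}
Let $L$ be a line over $\gamma^n$ with $d(z,L)\le2$. It is crossed by a periodic family of disjoint lines. Choose two of these, $M_-$ and $M_+$, with the closed unit ball about $z$ strictly between them, and let $\sigma$ be the segment of $L$ from $M_-$ to $M_+$. By periodicity we can do this with the number of edges of $\sigma$ bounded in terms of $n$. Put into $E(z)$ all edges of $L$ which meet $\sigma$, and do this for every such $L$ and $n$. As $\gamma^n$ is compact, the number of lines over $\gamma^n$ within distance $2$ of $z$ is also bounded in terms of $n$. This gives $\kappa_n$, and $E(z)$ is finite by local finiteness.

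Suppose $d(z,\hat p)\le1$. By Lemma \ref{lem:stair}(3), $p$ has an edge in one of these lines $L$. If it has no edge in $E(z)$, then $p\cap L$ lies strictly beyond $M_+$, say. By Lemma \ref{lem:stair}(2), $p$ misses $M_+$. By Lemma \ref{lem:stair}(1), $M_+$ then separates $\hat p$ from the unit ball about $z$, a contradiction.
\end{proof}

\subsection{Blocks}

We define closed edge paths $c^n_i$ in $G$ inductively, beginning with $c^1_i=\gamma^1_i$. The path $c^n_i$ will run once around $\gamma^n_i$, with detours into $\gamma^1\cup\dots\cup\gamma^{n-1}$. Thus it passes exactly once through each vertex $v\in\gamma^n_i\cap\gamma^{n+1}$. Let $\beta_v$ be the loop based at $v$ which runs $t_n$ times around $c^n_i$. To form $c^{n+1}_j$, run once around $\gamma^{n+1}_j$ and insert the loop $\beta_v$ at each vertex $v\in\gamma^{n+1}_j\cap\gamma^n$. We traverse $\beta_v$ in the direction for which the turning rule holds on entering it; the rule then also holds on leaving it.

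Let $D_n$ be the $t_n$-th power of the Dehn multi-twist about $\gamma^n$, to the left for odd $n$ and to the right for even $n$. Applying $D_n$ to a path crossing $\gamma^n$ inserts $t_n$ circuits of $\gamma^n$ at each crossing. By Definition \ref{def:chain}(1), $c^n_i$ is therefore freely homotopic to $D_1\cdots D_{n-1}(\gamma^n_i)$. In particular, for fixed $n$ the paths $c^n_i$ are homotopic to disjoint simple closed curves.

An \emph{$n$-block} is a lift to $\widetilde G$ of a loop $\beta_v$ with $v\in\gamma^n\cap\gamma^{n+1}$, regarded as an unoriented arc. A \emph{piece} is an edge of $\widetilde G$ or a block. An edge over $\gamma^n_i$ has \emph{type} $i\in I_n$, and a lift of $\beta_v$ with $v\in\gamma^n\cap\gamma^{n+1}_j$ has \emph{type} $j\in I_{n+1}$.

If $v\in\gamma^n_i\cap\gamma^{n+1}$, then a lift $\beta$ of $\beta_v$ is by construction a concatenation of pieces of type $i$. We call these the \emph{children} of $\beta$, and call $\beta$ a \emph{parent} of each. The first and last children are edges, and no two consecutive children are blocks. Each $\Gamma$-orbit of pieces of type $i$ occurs exactly $t_n$ times among the children. Since $\Gamma$ acts freely on pieces, we obtain:
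\begin{equation}\label{eq:parents}
\text{the parents of a piece of type $i\in I_n$ consist of $t_n$ lifts of $\beta_v$ for each $v\in\gamma^n_i\cap\gamma^{n+1}$.}
\end{equation}

Let $\Omega$ be the set of paths $p=\bigcup_k\beta_k$, where $\beta_1,\beta_2,\ldots$ is an infinite sequence of blocks, each a child of the next. Each $\beta_k$ lies in the interior of $\beta_{k+1}$, so $p$ is a staircase. The \emph{pieces of $p$} are the $\beta_k$ and their descendants. They depend only on $p$: they are its edges together with, for each $n$, its maximal sub-arcs made of edges over $\gamma^1\cup\dots\cup\gamma^n$. For a piece $a$, let $\Omega(a)$ be the set of $p\in\Omega$ having $a$ as a piece. Then
\begin{equation}\label{eq:split}
\Omega(a)=\bigsqcup_{\beta\text{ a parent of }a}\Omega(\beta).
\end{equation}
Any two pieces of $p$ descend from a common block of $p$, so the sets $\Omega(a)$ form a basis for a topology on $\Omega$. By \eqref{eq:split}, $\Omega(a)$ is the space of infinite sequences of successive parents of $a$, and the sets $\Omega(\beta)$ for ancestors $\beta$ of $a$ are its cylinders. It is compact, and it is non-empty by Definition \ref{def:chain}(2).

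\begin{lem}\label{lem:lamination}
The map $p\mapsto\hat p$ is an equivariant homeomorphism from $\Omega$ onto the lift $\widetilde\Lambda$ of a geodesic lamination on $X$.
\end{lem}

\begin{proof}
The map is injective and continuous by Lemma \ref{lem:stair}. The geodesics in a compact subset of $\mathcal G$ all meet one of finitely many unit balls. By Lemma \ref{lem:edges}, the pre-image of such a subset lies in finitely many compact sets $\Omega(e)$. So the map is proper, and hence a homeomorphism onto a closed set.

Suppose that $\hat p$ and $\hat q$ cross for some $p,q\in\Omega$. For large $n$, choose $n$-blocks of $p$ and $q$ which exhaust these paths as $n\to\infty$. Extend them to bi-infinite lifts $p_n$ and $q_n$ of paths $c^n_i$ and $c^n_{i'}$. These lifts are periodic staircases. By Lemma \ref{lem:stair}(4), $\hat p_n$ and $\hat q_n$ cross for large $n$. This is impossible, as they are lifts of components of the geodesic representative of the multicurve $D_1\cdots D_{n-1}(\gamma^n)$.
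\end{proof}

\subsection{The cone of measures}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
By Lemma \ref{lem:lamination}, $\M(\Lambda)$ is the cone of invariant Radon measures on $\Omega$. Let $\mu$ be such a measure and let $a$ be a piece of type $i\in I_n$. By \eqref{eq:parents}, \eqref{eq:split}, and invariance, $\mu(\Omega(a))$ depends only on $i$. Call this number $x^n_i$. The same two formulas then give
\[x^n_i=\sum_{j\in I_{n+1}}t_nB_n(i,j)\,x^{n+1}_j,\]
so $x$ is a point of the inverse limit.

Conversely, let $x$ be a point of the limit, and give each set $\Omega(a)$ the weight of the type of $a$. These weights are additive with respect to \eqref{eq:split}, so they define a Borel measure on each $\Omega(a)$. An intersection $\Omega(a)\cap\Omega(a')$ is a union of open sets $\Omega(\beta)$ with $\beta$ a common ancestor, and the two measures agree on each of these. Hence the measures patch together to an invariant Radon measure on $\Omega$.

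Every compact open subset of $\Omega$ is a finite disjoint union of sets $\Omega(a)$. Thus the values $\mu(\Omega(a))$ determine $\mu$, and weak${}^*$ convergence is convergence of these values. This proves that $\mu\mapsto x$ is an isomorphism.

Suppose that all entries of all the $B_n$ are positive. Then every $(n+1)$-block has among its grandchildren a translate of every piece with type in $I_n$. So each orbit in $\Omega$ meets every basic open set, and $\Lambda$ is minimal.

Finally, \eqref{eq:mass} follows from Lemma \ref{lem:edges}, since $\mu(\Omega(e))\le\|x^n\|$ for each edge $e$ over $\gamma^n$.
\end{proof}

\section{Realizing cones}\label{sec:realize}

We now construct chains with prescribed nested intersection matrices. The curves will be drawn in a planar subsurface. Some care is needed in choosing it, because when $X$ is not of the first kind, curves which leave every compact set may have geodesic representatives which accumulate on the boundary of the convex core.

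Let $S$ be a half-strip $[0,\infty)\times[0,1]$. Remove from its interior an infinite, locally finite family of open disks with disjoint closures, and call the result $P$. The homeomorphism type of $P$ does not depend on the disks. Homology is taken with real coefficients.

\begin{lem}\label{lem:strip}
Let $X$ be an infinite type hyperbolic surface. There is an embedding $P\to X$ with the following properties.
\begin{enumerate}
\item[(1)] The boundary circles of $P$ are linearly independent in $H_1(X)$.
\item[(2)] If a locally finite family of simple closed curves in $P$ has geodesic representatives in $X$, then these also form a locally finite family.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z\subset X$ be the convex core, a complete surface with possibly empty geodesic boundary. Then $H_1(Z)=H_1(X)$ is infinite-dimensional. Exhaust $Z$ by compact subsurfaces $K_n$. By the Mayer--Vietoris sequence there are components $W_1\supset W_2\supset\ldots$ of the sets $Z\setminus K_n$ such that each $H_1(W_n)$ has infinite-dimensional image in $H_1(Z)$. Choose a properly embedded ray $\rho$ in $Z$ which misses $\partial Z$, starts in $K_1$, is transverse to the frontiers of the $K_n$, and eventually lies in each $W_n$.

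Since $\rho\cap W_n$ has finitely many components, the image of $H_1(W_n\setminus\rho)$ in $H_1(Z)$ is still infinite-dimensional. We may therefore choose simple loops one at a time, as follows. Take $n$ so large that $W_n$ misses all loops and arcs chosen so far. Choose a simple loop in the interior of $W_n\setminus\rho$ whose class is independent of the previous ones, and join it to $\rho$ by an arc in the interior of $W_n$ meeting the loop and $\rho$ only at its endpoints. A regular neighborhood of the union of $\rho$ with all the arcs and loops is a copy of $P$ which is closed in $Z$ and satisfies (1).

For (2), let $\widehat Z$ be the double of $Z$ along its boundary, or $Z$ itself if the boundary is empty. This is a complete hyperbolic surface. Its universal cover is tiled by copies of the convex hull of the limit set of $\Gamma$, and each tile is the convex hull of limit points of $\pi_1(\widehat Z)$. So $\widehat Z$ is of the first kind. By \cite[Proposition 3.1]{basmajian_saric} and its proof, such a surface is exhausted by finite area subsurfaces $Y$ bounded by closed geodesics. Each $Y$ is the union of a compact set and finitely many cusps. All but finitely many curves of our family miss the compact set, and none lies in a cusp. So all but finitely many miss $Y$, and the geodesic representatives of these miss the interior of $Y$.
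\end{proof}

\begin{prop}\label{prop:chains}
Let $X$ be an infinite type hyperbolic surface and let $B_n$ be nested $I_n\times I_{n+1}$ matrices with entries in $4\Z$. There is a chain on $X$ with intersection matrices $B_n$.
\end{prop}

\begin{proof}
Number each $I_n$ as $\{1,\ldots,r_n\}$ in such a way that the support of row $i$ of $B_n$ is an initial segment $\{1,\ldots,k_n(i)\}$ of $I_{n+1}$. Choose numbers $n<u_n(1)<\dots<u_n(r_n)<n+1$, and let $b_n(i)$ be slightly larger than $u_{n+1}(k_n(i))$. Consider the segments in $\R^2$ given by
\[\sigma^n_i=[n-1,b_n(i)]\times\{u_n(i)\}\ \ (n\text{ odd}),\qquad\sigma^n_i=\{u_n(i)\}\times[n-1,b_n(i)]\ \ (n\text{ even}).\]
They form a locally finite family in the half-strip $S=\{(x,y):|x-y|\le3,\ x+y\ge0\}$. The segments $\sigma^n_i$ and $\sigma^{n+1}_j$ cross exactly when $j\le k_n(i)$, and there are no other intersections.

Replace each segment by the boundary $\alpha^n_i$ of a thin rectangle around it, so that each crossing becomes four crossings. Near one of these four, replace an arc of one curve by a zigzag crossing the other curve $B_n(i,j)-3$ times. We now have simple closed curves with $|\alpha^n_i\cap\alpha^{n+1}_j|=B_n(i,j)$ and no other intersections. Let $G_0$ be their union. Remove two disks from each component of $S\setminus G_0$ to obtain a copy of $P$, and embed it in $X$ by Lemma \ref{lem:strip}.

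Every component of $P\setminus G_0$ carries two independent classes of $H_1(X)$. So none lies in a disk, a once-punctured disk, or an annulus in $X$. It follows that each $\alpha^n_i$ is homotopic to a closed geodesic $\gamma^n_i$, and that no two disjoint curves of the family are homotopic. Also, all components of the pre-image of $P\setminus G_0$ in $\HH$ are unbounded. Hence the pre-image $\widetilde G_0$ of $G_0$ contains no embedded circle, for the disk it bounds would contain such a component.

In particular, two lifts of our curves meet at most once, so the curves are pairwise in minimal position. Consequently the $\gamma^n_i$ are distinct simple closed geodesics with the same intersection numbers as the $\alpha^n_i$, and two of their lifts cross exactly when the corresponding lifts of the $\alpha^n_i$ do. They are locally finite by Lemma \ref{lem:strip}(2).

It remains to check Definition \ref{def:chain}(3). An embedded circle in $\widetilde G$ would give a cyclic sequence of lines $L_k$, each crossing the next, with $L_{k-1}\ne L_{k+1}$. The corresponding lifts of the $\alpha^n_i$ would then contain a closed edge path without backtracking in the forest $\widetilde G_0$, which is impossible.
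\end{proof}

\begin{proof}[Proof of Theorem \ref{main:class}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) were proved in Section \ref{sec:limit}. If $C$ is pro-simplicial, represent it by nested matrices $B_n$ using Proposition \ref{prop:normal}. Realize these by a chain on $X$ using Proposition \ref{prop:chains}. For any choice of the $t_n$, Theorem \ref{thm:chain} gives a non-empty lamination with $\M(\Lambda)\cong C$.
\end{proof}

\section{Bounded measures and the Thurston boundary}\label{sec:bounded}

We recall the definitions from \cite{bonahon_saric}. For a compactly supported continuous function $\xi$ on $\mathcal G$, put
\[\|\mu\|_\xi=\sup_{\phi\in\mathrm{PSL}_2(\R)}\Big|\int\xi\circ\phi\ d\mu\Big|.\]
A measure is \emph{bounded} if all these seminorms are finite, and the seminorms define the \emph{uniform weak${}^*$ topology}. Bonahon and \v{S}ari\'c prove that this topology is metrizable and that the Thurston boundary is the space of rays of non-zero bounded measured laminations.

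Fix a non-zero $\xi_0\ge0$ and write $\|\mu\|_0=\|\mu\|_{\xi_0}$. Since $\mathrm{PSL}_2(\R)$ acts transitively on $\mathcal G$, each $|\xi|$ is at most a multiple of a finite sum of translates of $\xi_0$. So there are constants $M_\xi$ with
\begin{equation}\label{eq:norm}
\|\mu\|_\xi\le M_\xi\|\mu\|_0\qquad\text{for all positive measures }\mu.
\end{equation}
In particular $\|\cdot\|_0$ is positive on non-zero measures. Dividing by it identifies the Thurston boundary with the metrizable space of measured laminations satisfying $\|\mu\|_0=1$.

\begin{proof}[Proof of Theorem \ref{main:thurston}]
By Propositions \ref{prop:normal} and \ref{prop:chains}, there is a chain on $X$ whose intersection matrices $B_n$ are positive and whose inverse limit has base $\Delta$. The constants $\kappa_n$ of Theorem \ref{thm:chain} depend only on this chain, so we may now choose $t_n\ge2^{n+1}\kappa_{n+1}$. The resulting lamination $\Lambda$ is minimal and $\M(\Lambda)$ has a base affinely homeomorphic to $\Delta$. Since $B_n$ has positive integer entries, $\|x^n\|\ge t_n\|x^{n+1}\|$. Hence
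\begin{equation}\label{eq:decay}
\kappa_n\|x^n\|\le2^{-n}\|x^1\|\qquad\text{for }n\ge2.
\end{equation}

Fix $\xi$. Choose $z_1,\ldots,z_r\in\HH$ so that every geodesic in the support of $\xi$ passes within distance $1$ of some $z_l$, and put $A=r\max|\xi|$. Applying \eqref{eq:mass} at the points $\phi^{-1}z_l$ and using \eqref{eq:decay} gives $\|\mu\|_\xi\le A(\kappa_1+1)\|x^1\|$. So every $\mu\in\M(\Lambda)$ is bounded.

For $N\ge1$, let $\Phi_N$ be the set of $\phi$ for which some $\phi^{-1}z_l$ projects within distance $2$ of $\gamma^1\cup\dots\cup\gamma^N$. The same estimate gives
\[\Big|\int\xi\circ\phi\ d\mu\Big|\le2^{-N}A\|x^1\|\qquad\text{for }\phi\notin\Phi_N.\]
On the other hand $\Phi_N=K\Gamma$ for a compact set $K$. The functions $\xi\circ\phi$ with $\phi\in K$ have supports in a common compact set and form a compact family in the supremum norm. Thus if $\mu_k\to\mu$ in the weak${}^*$ topology, the integrals of $\xi\circ\phi$ converge uniformly for $\phi\in K$, and by invariance for $\phi\in\Phi_N$. We conclude that
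\[\limsup_{k\to\infty}\|\mu_k-\mu\|_\xi\le2^{1-N}A\|x^1\|,\]
where $x$ corresponds to $\mu$. As $N$ is arbitrary, $\mu_k\to\mu$ in the uniform weak${}^*$ topology. Both topologies are metrizable and the uniform one is finer, so they coincide on $\M(\Lambda)$.

The base $\Delta$ therefore maps continuously and injectively to the Thurston boundary. Since it is compact, this map is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bounded}]
The cone $\Mb(\Lambda)$ is metrizable, and it is a lattice because sums and minima of bounded invariant measures are bounded and invariant. So a base for it is a compact metrizable Choquet simplex. If there is one, the cone is pro-simplicial by Theorem \ref{thm:classical}(3).

Conversely, identify $\Mb(\Lambda)\neq0$ with the limit of a system of simplicial cones, and let $U$ be the closed neighborhood $\{\|\mu\|_0\le1\}$ of $0$. By \eqref{eq:norm}, every neighborhood of $0$ contains a positive multiple of $U$. So each coordinate of the inverse limit is bounded on $U$, and $U$ is compact. Being a neighborhood of $0$, the set $U$ contains $\{\|x^m\|\le\epsilon\}$ for some $m$ and $\epsilon>0$. Since $U$ contains no ray, $x^m\ne0$ whenever $x\ne0$. Thus $\{\|x^m\|=\epsilon\}$ is a base.

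By Theorem \ref{main:thurston}, all compact metrizable Choquet simplices occur as such bases. For the last assertion, take a chain on $X$ and let $\Lambda$ be the lamination $\bigcup_n\gamma^{2n}$. The counting measure $\delta_n$ on the lifts of $\gamma^{2n}$ is bounded. The measures $\delta_n/\|\delta_n\|_0$ tend to $0$ in the weak${}^*$ topology, so they have no uniform weak${}^*$ convergent subsequence. Hence the subset $\{\|\mu\|_0=1\}$ of $\Mb(\Lambda)$ is not compact. It would be a continuous image of any base, so there is no base.
\end{proof}

\section{A lattice cone which is not pro-simplicial}\label{sec:example}

In this section we prove Theorem \ref{main:lattice}. The obstruction is the following separation property of inverse limits.

\begin{lem}\label{lem:separate}
Let $C$ be the limit of a system $(f_n)$, let $a,b\in C$, and suppose that $b^m\ne0$. Assume that $h(a)=h(b)$ for every continuous linear functional $h$ on $C$ which vanishes on $\{x:x^m=0\}$. Then there is a non-zero $c\in C$ with $c\le a$ and $c\le b$.
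\end{lem}

\begin{proof}
For $n\ge m$ and $j\in I_n$ of level at most $m$, the coordinate $x^n_j$ is such a functional, so $a^n_j=b^n_j$. Let $y^n$ be the vector with these common coordinates and with all other coordinates zero. By \eqref{eq:level}, $f_ny^{n+1}\ge y^n$. So for each $k$ the vectors $f_{kn}y^n$ increase with $n$, and they are bounded by both $a^k$ and $b^k$. Their limits $c^k$ define a point $c\in C$ with $c\le a,b$. Finally $c^m\ge y^m=b^m\ne0$.
\end{proof}

\subsection{The cone}

Let $T$ be the set of non-empty finite sequences $s=(s_1,\ldots,s_{|s|})$ of positive integers, and write $sj$ for $s$ with $j$ appended. Let $C$ consist of all families $x$ of non-negative numbers $\alpha_s,\zeta_s$ $(s\in T)$ and $\theta_n$ $(n\ge0)$ for which the quantities
\[w_0=\theta_0+\sum_s\alpha_s,\qquad w_n=\theta_n+\sum_{|s|=n}s_n\zeta_s+\sum_{|s|>n}s_n\alpha_s\quad(n\ge1)\]
are all finite. The order of $C$ is coordinatewise, so $C$ is a lattice. For $s\in T$ define
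\[u_s=\alpha_s-\zeta_s,\qquad v_s=\zeta_s+\sum_{j\geq1}u_{sj}.\]
The series converges absolutely. From the numbers $w_n,u_s,v_s$ we recover in turn $\zeta_s$, $\alpha_s$, and $\theta_n$. So these functionals define an injective linear map $\iota:C\to\R^\N$, and we give $C$ the induced topology.

\begin{lem}\label{lem:closed}
The image $\iota(C)$ is closed.
\end{lem}

\begin{proof}
Suppose that $\iota(x^k)$ converges. Each $w_n(x^k)$ is bounded in $k$. After passing to a subsequence we may therefore assume that, for all $s$,
\[\alpha^k_s\to\alpha_s,\qquad\zeta^k_s\to\zeta_s,\qquad\sum_j\alpha^k_{sj}\to m_s+\sum_j\alpha_{sj},\]
where $m_s\ge0$ by Fatou's Lemma. Since $\sum_jj\zeta^k_{sj}\le w_{|s|+1}(x^k)$ is bounded, we also have $\sum_j\zeta^k_{sj}\to\sum_j\zeta_{sj}$. Put $\alpha'_s=\alpha_s+m_s$ and $\zeta'_s=\zeta_s+m_s$. Then
\[u_s(x^k)\to\alpha'_s-\zeta'_s,\qquad v_s(x^k)\to\zeta'_s+\sum_j(\alpha_{sj}-\zeta_{sj})=\zeta'_s+\sum_j(\alpha'_{sj}-\zeta'_{sj}).\]
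By Fatou's Lemma again,
\begin{align*}
\sum_s\alpha'_s&=\sum_{|s|=1}\alpha_s+\sum_s\Big(m_s+\sum_j\alpha_{sj}\Big)\le\lim_kw_0(x^k),\\
\sum_{|s|=n}s_n\zeta'_s+\sum_{|s|>n}s_n\alpha'_s&=\sum_{|s|=n}s_n\zeta_s+\sum_{|s|\ge n}s_n\Big(m_s+\sum_j\alpha_{sj}\Big)\le\lim_kw_n(x^k).
\end{align*}
Let $\theta'_n\ge0$ be the differences between the two sides of these inequalities. Then $x'=(\alpha',\zeta',\theta')$ lies in $C$ and $\iota(x^k)\to\iota(x')$.
\end{proof}

Replacing $u_s$ by $u_s+w_{|s|}$ and $v_s$ by $v_s+w_{|s|+1}$ carries $\iota(C)$ into $\R_+^\N$. A closed cone in $\R^\N$ is an intersection of countably many closed half-spaces. Adding a slack coordinate for each of them presents $C$ as a sub-cone of $\R_+^\N$ cut out by countably many linear equations.

\subsection{Failure of separation}

Let $a_s$, $z_s$, and $e_n$ be the elements of $C$ whose only non-zero entry is $\alpha_s=1$, $\zeta_s=1$, and $\theta_n=1$ respectively. For $s\in T$, and for an infinite sequence $\sigma$ of positive integers with initial segments $\sigma|k$, we claim that
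\begin{equation}\label{eq:limits}
\lim_{j\to\infty}a_{sj}=a_s+z_s,\qquad\lim_{k\to\infty}a_{\sigma|k}=e_0+\sum_{n\ge1}\sigma_ne_n.
\end{equation}
Indeed, both $a_{sj}$ and $a_s+z_s$ have $w_0=1$, $w_n=s_n$ for $1\le n\le|s|$, and $w_n=0$ for $n>|s|$. Both have $v_s=1$ and $v_t=0$ for $t\ne s$. Each $u_t$ vanishes on $a_s+z_s$, and on $a_{sj}$ for large $j$. For the second limit, $w_0(a_{\sigma|k})=1$, and for large $k$ we have $w_n(a_{\sigma|k})=\sigma_n$ and $u_t(a_{\sigma|k})=v_t(a_{\sigma|k})=0$.

\begin{proof}[Proof of Theorem \ref{main:lattice}]
Suppose that $C$ is isomorphic to the limit of a system of simplicial cones, and write $x^m$ for the image of $x\in C$ in the $m$-th cone. Choose $m$ with $(e_0)^m\ne0$ and put $F=\{x:x^m=0\}$. The set $\{\|x^m\|<1\}$ is a neighborhood of $0$. So there are finitely many of the functionals $w_n,u_s,v_s$ whose common zero set lies in it, and hence, being a cone, lies in $F$. It follows that for some $N\geq1$, the set $F$ contains every $z_t$ with $|t|\ge N$ and every element $\sum_{n\ge N}\sigma_ne_n$.

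Let $s=(1,\ldots,1)$ have length $N$, and put $a=a_s$ and $b=e_0+\dots+e_{N-1}$. Let $h$ be a continuous linear functional vanishing on $F$, and let $\epsilon>0$. By \eqref{eq:limits}, $h(a_{tj})\to h(a_t)$ as $j\to\infty$ whenever $|t|\ge N$. We can therefore extend $s$, one entry at a time, to an infinite sequence $\sigma$ with
\[|h(a_{\sigma|(k+1)})-h(a_{\sigma|k})|<2^{-k}\epsilon\qquad\text{for all }k\ge N.\]
The second limit in \eqref{eq:limits} gives $h(a_{\sigma|k})\to h(b)$. Thus $|h(a)-h(b)|\le\epsilon$, and so $h(a)=h(b)$.

Since $b\geq e_0$ we have $b^m\ne0$, so Lemma \ref{lem:separate} provides a non-zero element of $C$ below both $a$ and $b$. But the order of $C$ is coordinatewise, and $a$ and $b$ have no non-zero entry in common. This contradiction shows that $C$ is not pro-simplicial. By Proposition \ref{prop:forward} and Theorem \ref{thm:classical}(2), it is not isomorphic to $\M(\Lambda)$ for any lamination on any hyperbolic surface.
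\end{proof}

\end{document}
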